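\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\T}{${\mathcal T}$}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\Qdet}{Qdet}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Joint Distribution of All Scattering Amplitudes for Partial
Violation of Time-Reversal Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the joint distribution of all elements of the scattering
matrix of an absorbing chaotic cavity at any number of frequencies. The
antenna couplings and the strength of time-reversal (\T) violation are
arbitrary. For $M$ antennas and $n$ frequencies the amplitudes are
distributed exactly like those of a system with only $2nM$ resonances,
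whose Hamiltonian and couplings have an explicit probability density.
As an application we find the large-deviation exponent of a measure of
nonreciprocity that does not depend on the antennas. The exponent has a
second-order transition.
\end{abstract}

\maketitle

We determine the complete statistics of the scattering matrix $S(f)$ in
the random-matrix model of a chaotic cavity with Ohmic losses and
partially broken time-reversal (\T) invariance. For that model Dietz
{\it et al.}~\cite{Dietz2009,Dietz2010} calculated the two-point
functions $\langle S_{ab}(f)S_{ab}^*(f')\rangle$ and
$\langle S_{12}(f)S_{21}^*(f')\rangle$, building on
Refs.~\cite{VWZ,Pluhar}, and confirmed them with a microwave billiard
containing a ferrite. Such an experiment records the whole matrix $S$ at
every frequency, so second moments use only a small part of the data.
Here we obtain the joint distribution of $S(f_1),\dots,S(f_n)$ for every
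$n$, and with it the correlation functions of every order.

Our aim is an exact result, valid from isolated to strongly overlapping
resonances. We expand neither in the strength of \T\ violation nor in
the absorption or the couplings. The only limit taken is that of
infinite matrix dimension, and we prove that it exists. We then use the
result to study a quantity that involves all four elements of a
two-antenna $S$ matrix at once.

Distributions have been calculated before. For preserved or fully
broken \T\ invariance, the lossless $S$ matrix at one frequency follows
the Poisson kernel~\cite{Poisson}. In these two cases its joint
distribution with the time-delay matrix~\cite{BFB} and the distributions
of single off-diagonal elements~\cite{Kumar} are also known. For partial
\T\ violation, Savin, Sommers, and Fyodorov~\cite{SSF} found the
distribution of one diagonal element, and Gluth, Aldabag, and
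Guhr~\cite{Gluth} recently treated one off-diagonal element and its
cross section. These are the results closest to ours (see
Ref.~\cite{Review} for a review). They concern marginals of the
distribution given below and do not fix, for instance, the joint
distribution of $S_{12}$ and $S_{21}$.

\emph{Model.} The closed cavity has the $N\times N$ Hamiltonian
$H=X+iY$ of Refs.~\cite{PM,Dietz2009}. The real matrices $X=X^T$ and
$Y=-Y^T$ have independent centered Gaussian elements with
\begin{equation}
 \langle X_{\alpha\beta}^2\rangle=N(1+\delta_{\alpha\beta}),\qquad
 \langle Y_{\alpha\beta}^2\rangle=t\,(1-\delta_{\alpha\beta}),\qquad
 t=\pi^2\xi^2>0 .
\end{equation}
Here $\xi$ is the parameter for \T\ violation of Ref.~\cite{Dietz2009}.
Frequencies are measured from the band center, where the mean level
spacing is $\pi$. Absorption is uniform and replaces $f$ by $z=f+i\eta$
with $\eta=\gamma/4>0$. This is the limit of many weak fictitious
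channels whose transmission coefficients add up to
$\tau_{\rm abs}=\gamma$~\cite{BB}. For $M$ antennas,
\begin{equation}
 S=\frac{1+i\kappa^{1/2}K\kappa^{1/2}}{1-i\kappa^{1/2}K\kappa^{1/2}},
 \qquad K(z)=W^T(H-z)^{-1}W .
 \label{S}
\end{equation}
The $N\times M$ matrix $W$ is real with $W^TW=N$, and
$\kappa=\diag(\kappa_a)>0$ fixes the transmission coefficients
$T_a=4\kappa_a/(1+\kappa_a)^2$. Unobserved channels with finite $T_a$
may be counted among the $M$.

It is convenient to give $W$ independent standard Gaussian elements
instead. Since $H$ is orthogonally invariant, this multiplies $K$ on
both sides by $(W^TW/N)^{1/2}\to1$ and does not affect the limiting
distribution. Throughout, $\re$ and $\im$ act on individual matrix
elements, and $\|A\|^2=\Tr A^\dagger A$.

\emph{Analysis.} We fix distinct frequencies $f_1,\dots,f_n$ and put
$z_j=f_j+i\eta$, $L=nM$, and $m=2L$. Our main result is that for
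$N\to\infty$ the matrices $K(z_1),\dots,K(z_n)$ converge jointly in
distribution to
\begin{equation}
 K_j=w^T(h-z_j)^{-1}w,\qquad j=1,\dots,n .
 \label{K}
\end{equation}
Here $h=x+iy$ is a Hermitian $m\times m$ matrix and $w$ is a real
$m\times M$ matrix. The independent real elements of $x$, $y$, and $w$
have the normalized density
\begin{equation}
 \cP(h,w)={\mathcal N}\,\frac{D\,e^{-\cA}}{\Delta(h)},\qquad
 \Delta(h)=\prod_{j=1}^n|\det(h-z_j)|^{2M},
 \label{P}
\end{equation}
where
\begin{align}
 \cA&=\frac12\|w\|^2+\frac12\|c\|^2+\frac{\|y\|^2}{4t}
       +\frac t2\big(\|J\|^2-m\big),\label{A}\\
 D&=\int{\rm d}\sigma\;
    e^{-\frac i2\Tr\sigma\zeta-t\|\sigma_{\rm C}\|^2}
    \Qdet\big[\hat h-1\otimes\zeta-i\,c^Tc\otimes\sigma
    -it\,R^\dagger(1\otimes\sigma)R\big],\label{D}\\
 {\mathcal N}&=\frac{2^{L(L-1)}\,\pi^{-L(L+1)}}
    {(2\pi)^{mM/2}(2\pi t)^{m(m-1)/4}}
    \prod_{k=1}^L\frac{(2k-2)!\,(2k-1)!}{(2k+m-1)!}.\label{N}
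\end{align}

The matrices $c$ and $J$ are rational functions of $h$ and $w$. We
introduce the $m\times L$, $M\times L$, and $L\times L$ matrices
\begin{equation}
 \psi=\big((h-z_1)^{-1}w,\dots,(h-z_n)^{-1}w\big),\quad
 E=(1_M,\dots,1_M),\quad Z=\diag(z_j1_M).
\end{equation}
The square matrix $\psi_{\rm R}=(\re\psi,\im\psi)$ is invertible almost
everywhere. The equations
\begin{equation}
 c\,\psi=E,\qquad J\psi=i\psi,\qquad \cZ\psi=\psi Z
 \label{cJ}
\end{equation}
therefore define unique \emph{real} matrices $c$, $J$, and $\cZ$. In
terms of these, $h\psi-\psi Z=wE$ reads
\begin{equation}
 x=\cZ+wc-yJ .
 \label{x}
\end{equation}

The second tensor factor in Eq.~(\ref{D}) has dimension $2m$. On it act
\begin{equation}
\begin{aligned}
 \tau&=\diag(1_m,-1_m),& \zeta&=\diag(Z,Z^*,Z,Z^*),\\
 \Omega&=\begin{pmatrix}0&1_m\\-1_m&0\end{pmatrix},\qquad&
 \Lambda&=\diag(1_L,-1_L,1_L,-1_L).
\end{aligned}
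\end{equation}
We write $R=J\otimes1-i\,1\otimes\tau$, and
$\hat A=\re A\otimes1+i\im A\otimes\tau$ for any complex matrix $A$. A
matrix $\mathcal M$ is self-dual if $\Omega{\mathcal M}$ is
antisymmetric. Its quaternion determinant is the polynomial
$\Qdet{\mathcal M}=\Pf(\Omega{\mathcal M})/\Pf\Omega$, whose square is
$\det{\mathcal M}$. (On tensor products $\Omega$ means
$1\otimes\Omega$.) Finally,
\begin{equation}
 \sigma=U\Lambda U^\dagger=
 \begin{pmatrix}\sigma_{\rm D}&\sigma_{\rm C}\\
 \sigma_{\rm C}^\dagger&\sigma_{\rm D}^T\end{pmatrix},
 \label{sigma}
\end{equation}
and ${\rm d}\sigma$ is the normalized Haar average over unitary $U$ with
$U^T\Omega U=\Omega$. Thus $D$ is a polynomial in $h$, $c$, and $J$
whose coefficients are ordinary integrals over a compact manifold.

Since $|S_{ab}|\le1$, every correlation function of amplitudes or cross
sections converges to the corresponding average over $\cP$. The
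functions of Ref.~\cite{Dietz2009} are the second moments for $n\le2$.
We prove Eqs.~(\ref{K})--(\ref{N}) in three steps.

\emph{Projection.} The waves excited in the cavity are the columns of
the $N\times L$ matrix $\Psi$ that solves
\begin{equation}
 H\Psi-\Psi Z=WE .
 \label{wave}
\end{equation}
For $N\ge m$ the matrix $\Psi_{\rm R}=(\re\Psi,\im\Psi)$ almost surely
has rank $m$. Indeed, $\det\Psi_{\rm R}^T\Psi_{\rm R}$ is a rational
function of $H$ and $W$. By Cauchy's determinant formula it is nonzero
when $H$ is diagonal with distinct elements and the columns of $W$ have
disjoint supports of size $2n$. The case $N=m$ gives the statement on
$\psi_{\rm R}$ above.

Let the columns of $\Phi$ be a uniformly chosen real orthonormal basis
of the range of $\Psi_{\rm R}$. We set $h=\Phi^TH\Phi$ and $w=\Phi^TW$.
Multiplying Eq.~(\ref{wave}) by $\Phi^T$ shows that $\Psi=\Phi\psi$, so
that $W^T\Psi=w^T\psi$. Hence $K(z_j)$ equals the right-hand side of
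Eq.~(\ref{K}) already at finite $N$. This interpolation property of
rational Krylov projections is well known in model
reduction~\cite{Krylov}.

To find the density $\cP_N$ of $(h,w)$ we use an argument of Kac--Rice
type; Ref.~\cite{KacRice} applies that method to eigenvectors. We add to
the right-hand side of Eq.~(\ref{wave}) independent complex Gaussian
noise of width $\epsilon$ and density $\delta_\epsilon$. The map
$\Psi\mapsto H\Psi-\Psi Z$ has real Jacobian $\Delta(H)$. For given $H$
and $W$ the solution thus has the density
$\Delta(H)\,\delta_\epsilon(H\Psi-\Psi Z-WE)$. With $N'=N-m$, the linear
Blaschke--Petkantschin formula~\cite{SW} for $\Psi=\Phi\psi$ is
\begin{equation}
 {\rm d}\Psi=V_N|\det\psi_{\rm R}|^{N'}{\rm d}\psi\,{\rm d}\Phi,\qquad
 V_N=\pi^{mN'/2}\prod_{k=1}^m\frac{\Gamma(k/2)}{\Gamma((N'+k)/2)},
\end{equation}
where ${\rm d}\Phi$ is the invariant probability measure.

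Let ${\mathcal F}(\Psi,H,W)$ be continuous and orthogonally invariant,
with compact support inside the set where $\Psi_{\rm R}$ has rank $m$.
By invariance we may take for $\Phi$ the first $m$ unit vectors, and we
partition
\begin{equation}
 H=\begin{pmatrix}h&B^\dagger\\B&H'\end{pmatrix},\qquad
 W=\begin{pmatrix}w\\W'\end{pmatrix},\qquad B=B_1+iB_2 ,
\end{equation}
with $B_1$ and $B_2$ real. Using Eq.~(\ref{cJ}) in the last $N'$ rows we
obtain
\begin{multline}
 \langle{\mathcal F}\rangle=V_N\Big\langle\int{\rm d}\psi\,
 |\det\psi_{\rm R}|^{N'}\,\delta_\epsilon(h\psi-\psi Z-wE)\\
 \times\delta_\epsilon\big([B_1+B_2J-W'c]\psi\big)\,
 \Delta(H)\,{\mathcal F}\Big\rangle .
\end{multline}
We replace $B_1$ and $\psi$ as integration variables by the arguments of
the two functions $\delta_\epsilon$. That yields the factors
$|\det\psi_{\rm R}|^{-N'}$ and $1/\Delta(h)$. The rest of the integrand
is continuous with compact support, so we may let $\epsilon\to0$.
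Monotone convergence then removes the restriction on the support. The
result is the exact formula
\begin{equation}
 \cP_N(h,w)=\frac{V_N\,p_0(h,w)}{(2\pi N)^{mN'/2}\,\Delta(h)}
 \Big\langle e^{-\|B_1\|^2/2N}\Delta(H)\Big\rangle,\qquad
 B_1=W'c-B_2J .
 \label{PN}
\end{equation}
The average is over $H'$, $W'$, and $B_2$ with their original weights,
and $p_0$ is the original Gaussian density of the blocks $h$ and $w$.

\emph{Average of determinants.} We first average $\Delta(H)$ over $H'$,
adapting the duality between real symmetric and self-dual
matrices~\cite{BH}. We have $\Delta(H)=\Qdet(\hat H-1\otimes\zeta)$,
and $\Qdet{\mathcal M}$ is the Grassmann integral of
$\exp(\theta^T\Omega{\mathcal M}\theta/2)$ over
$\theta=(\chi,\bar\chi)$. The block $H'$ enters through the factor
$\exp(-\sum_{k=1}^m\bar\chi_k^TH'\chi_k)$. Because
$\langle H_{\alpha\beta}H_{\alpha'\beta'}\rangle=
(N+t)\delta_{\alpha\beta'}\delta_{\beta\alpha'}
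+(N-t)\delta_{\alpha\alpha'}\delta_{\beta\beta'}$, the average of that
factor is
\begin{equation}
 \exp\Big[-\frac{N+t}2\sum_{k,l}(\bar\chi_k^T\chi_l)(\bar\chi_l^T\chi_k)
 -\frac{N-t}2\sum_{k,l}(\bar\chi_k^T\bar\chi_l)(\chi_k^T\chi_l)\Big].
\end{equation}
For $N>t$ the same expression results from averaging
$\exp[-i\theta^T(1\otimes\Omega Q)\theta/2]$ over Hermitian self-dual
$2m\times2m$ matrices $Q$, with blocks named as in Eq.~(\ref{sigma})
and with weight proportional to
\begin{equation}
 \exp\Big[-\frac{\|Q_{\rm D}\|^2}{2(N+t)}
 -\frac{\|Q_{\rm C}\|^2}{2(N-t)}\Big].
 \label{weight}
\end{equation}
We may therefore replace $\hat H'$ by $-i\,1\otimes Q$. The Schur
formula for Pfaffians gives
\begin{equation}
 \langle\Delta(H)\rangle_{H'}=\Big\langle[\Qdet(-iQ-\zeta)]^{N'}
 \Qdet\big[\hat h-1\otimes\zeta
 +\hat B^\dagger\big(1\otimes(iQ+\zeta)^{-1}\big)\hat B\big]
 \Big\rangle_Q .
 \label{dual}
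\end{equation}
This is a polynomial of degree at most $m^2$ in the elements of $h$ and
of $(B_1,B_2)^T(B_1,B_2)/N$.

We evaluate its coefficients by Laplace's method. We put $Q=Nq$ and
denote the doubly degenerate eigenvalues of $q$ by $q_1,\dots,q_m$. The
first factor in Eq.~(\ref{dual}) is the $N'$th power of
$(-1)^LN^m\Qdet(q-i\zeta/N)$. Weyl's inequality for singular values
bounds $|\Qdet(q-i\zeta/N)|$ by $\prod_k(|q_k|+\|\zeta\|/N)$. The
second factor becomes a polynomial in $q$ on multiplication by
$[\Qdet(q-i\zeta/N)]^{m^2}$. Including the weight~(\ref{weight}), each
integrand is thus bounded by $N^{mN'}$ times a fixed polynomial times
\[
 \prod_k\big(|q_k|+\|\zeta\|/N\big)^{N'-m^2}e^{-(N-t)q_k^2/2}.
\]
Hence only $|q_k|=1+\delta_k$ with $\delta_k=O(N^{-1/2})$ contributes,
with weight $e^{-N/2-N\delta_k^2}$ for each $k$.

Because of the Jacobian $\prod_{k<l}(q_k-q_l)^4$, the sector with $p$
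positive eigenvalues has relative order $N^{2p(m-p)}$. The sector $p=L$
dominates, and there $q\to\sigma$. The shift by $\zeta$ supplies the
factor $\exp(-\frac i2\Tr\sigma\zeta)$. The $t$ dependence
of~(\ref{weight}) supplies
$\exp[\frac t2(\|\sigma_{\rm D}\|^2-\|\sigma_{\rm C}\|^2)]
=\exp(tm/2-t\|\sigma_{\rm C}\|^2)$. There are $\binom mL$ choices of
signs, and pairs of opposite sign contribute $2^{4L^2}$. The integrals
over the $\delta_k$ and the normalization of the weight follow from
Mehta's integral~\cite{Mehta},
\[
 \int{\rm d}^p\lambda\,\prod_{k<l}(\lambda_k-\lambda_l)^4\,
 e^{-\sum_k\lambda_k^2/2}=(2\pi)^{p/2}\prod_{k=1}^p\frac{(2k)!}{2}.
\]
Altogether,
\begin{multline}
 \frac{\langle\Delta(H)\rangle_{H'}}{a_N\,e^{tm/2}}=\int{\rm d}\sigma\,
 e^{-\frac i2\Tr\sigma\zeta-t\|\sigma_{\rm C}\|^2}\\
 \times\Qdet\Big[\hat h-1\otimes\zeta
 -\frac iN\hat B^\dagger(1\otimes\sigma)\hat B\Big]+o(1),
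 \label{laplace}
\end{multline}
where $o(1)$ refers to each coefficient of the polynomial and
\begin{equation}
 a_N=N^{mN'+2L^2}e^{-mN/2}\,2^{2L^2+L}
 \prod_{k=1}^L\frac{(2k-1)!}{(2k+m-1)!}.
\end{equation}

\emph{Limit of large dimension.} In Eq.~(\ref{PN}) we have
$\hat B=W'c\otimes1-(B_2\otimes1)R$. The Gram matrix
$(W',B_2)^T(W',B_2)/N$ has bounded moments of all orders and tends in
probability to $\diag(1_M,t1_m)$. For fixed $h$ and $w$ it follows that
\begin{equation}
 \frac{\|B_1\|^2}{N}\to\|c\|^2+t\|J\|^2,\qquad
 \frac{\hat B^\dagger(1\otimes\sigma)\hat B}{N}\to
 c^Tc\otimes\sigma+tR^\dagger(1\otimes\sigma)R .
\end{equation}
Stirling's formula gives
\[
 V_N(2\pi N)^{-mN'/2}N^{mN'}e^{-mN/2}\sim
 (2\pi)^{-m/2}(N/2)^{-m(m-1)/4}\prod_{k=1}^m\Gamma(k/2),
\]
and the last product equals
$\pi^{L/2}2^{-L(L-1)}\prod_{k=1}^L(2k-2)!$. The factor of $p_0$ that
belongs to $x$ is $2^{-m/2}(2\pi N)^{-m(m+1)/4}e^{-\|x\|^2/4N}$. All
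powers of $N$ cancel, and $\cP_N\to\cP$ almost everywhere with the
constant~(\ref{N}).

It remains to show that no probability escapes. The rows of $B_1$ are
independent Gaussian vectors with covariance $c^Tc+tJ^TJ$, so that
\[
 \big\langle e^{-\|B_1\|^2/N}\big\rangle\le
 \big[1+2(\|c\|^2+t\|J\|^2)/N\big]^{-N'/2}.
\]
We apply the Cauchy--Schwarz inequality to the average over $W'$ and
$B_2$ in Eq.~(\ref{PN}), and use Eq.~(\ref{laplace}) and
$\Delta(h)\ge\eta^{m^2}$. For every $p$ and all sufficiently large $N$
this gives
\begin{equation}
 \cP_N\le C_p\,e^{-\|w\|^2/2-\|y\|^2/4t}\,(1+\|h\|)^{m^2}
 (1+\|c\|+\|J\|)^{-p}.
 \label{dom}
\end{equation}
By Eq.~(\ref{x}), $\Tr(x-wc+yJ)^2=\Tr\cZ^2=2\re\Tr Z^2$ is a constant.
As $x$ is symmetric, that implies
$1+\|x\|\le C(1+\|w\|+\|y\|)(1+\|c\|+\|J\|)$. The bound~(\ref{dom}) is
therefore integrable for large $p$. By dominated convergence $\cP$ has
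total mass one and $\cP_N\to\cP$ in $L^1$. This completes the proof.

\emph{Joint density.} The density of the matrices $K_j$ themselves
follows by a change of variables. We define $P=\psi^\dagger\psi$,
$\Sigma=\psi^T\psi$, and $\Theta=i\psi^\dagger y\psi$. The right-hand
side of Eq.~(\ref{x}) is symmetric if and only if the $M\times M$
blocks obey
\begin{equation}
 (z_k-z_j^*)P_{jk}=K_k-K_j^\dagger,\qquad
 2i(\psi^Ty\psi)_{jk}=(z_k-z_j)\Sigma_{jk}+K_j^T-K_k .
 \label{pick}
\end{equation}
To see this, multiply its antisymmetric part by $\psi$ from the right
and by $\psi^\dagger$ or $\psi^T$ from the left. The $K_j$ thus fix
$P$, while the complex symmetric matrix $\Sigma$ and the Hermitian
matrix $\Theta$ remain free. Together these data determine $\psi$, $w$,
$y$, and $x$ up to an irrelevant orthogonal transformation. The density
is
\begin{multline}
 p(K_1,\dots,K_n)\propto\int{\rm d}\Theta\int_{G>0}{\rm d}\Sigma\;
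 (\det G)^{-(m+M+1)/2}\,D\,e^{-\cA},\\
 G=\begin{pmatrix}P&\Sigma^*\\\Sigma&P^*\end{pmatrix}.
 \label{density}
\end{multline}

For the derivation we insert
$1/\Delta(h)=\int{\rm d}\psi\,|\det\psi_{\rm R}|^{-m}
\delta(x-\cZ-wc+yJ)$ in Eq.~(\ref{P}) and integrate over $x$. A delta
function of the antisymmetric part remains. We transform both its
argument and $y$ by $A\mapsto\psi_{\rm R}^TA\psi_{\rm R}$; the two
Jacobians cancel. The delta function then imposes Eqs.~(\ref{pick})
with a constant Jacobian. Finally we use
${\rm d}w=|\det\psi_{\rm R}|^{-M}\prod_j{\rm d}K_j$,
${\rm d}\psi\propto|\det\psi_{\rm R}|^{-1}{\rm d}P\,{\rm d}\Sigma$, and
$\det G\propto(\det\psi_{\rm R})^2$.

\emph{Fixed perturbation.} A given ferrite is not a Gaussian random
matrix, and it need not be one. Equations~(\ref{K})--(\ref{N}) hold for
any sequence of fixed antisymmetric matrices $Y$ with
$\|Y\|^2/N^2\to t$ and largest singular value $o(N)$, when $X$ and $W$
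are Gaussian as before.

Such a $Y$ may be replaced by $O^TYO$ with a Haar orthogonal matrix $O$.
Let $v$ be an $N\times m$ standard Gaussian matrix. The first $m$
columns of $O$ are distributed like $v(v^Tv)^{-1/2}$, with
$v^Tv/N\to1$. In the basis where $Y$ consists of $2\times2$ blocks with
singular values $s_k$, the matrix $v^TYv/N$ is a sum of independent
terms with weights $s_k/N$. By Lyapunov's theorem the block $y$ becomes
Gaussian with variance $t$. Moreover $v^TY^TYv/N^2\to t1_m$, since the
variances are of order $\sum_ks_k^4/N^4\to0$. For a uniform unit vector
$u$ we have $\langle\|Yu\|^{2p}\rangle\le C_p(\|Y\|^2/N)^p$. The Gram
matrix of $(W',B_2)$ therefore has the same limit as before, and bounded
moments.

The projection step uses only the density of $X$ and orthogonal
invariance, so it is unchanged. In Eq.~(\ref{dual}) we now average over
$\re H'$ alone. This sets $t=0$ in~(\ref{weight}) and replaces the block
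$1\otimes(-iQ-\zeta)$ by $1\otimes(-iQ-\zeta)+iY'\otimes\tau$, where
$Y'=\im H'$. The matrix $Y'$ has operator norm $o(N)$ and
$\|Y'\|^2/N^2\to t$, uniformly in $O$. Near $q=\sigma$ the added term
changes the inverse of the block by $o(1/N)$ in operator norm. It
multiplies the quaternion determinant by
\[
 \prod_k{\det}^{1/2}\Big[1+\frac{s_k'^2}{N^2}
 \big((q-i\zeta/N)^{-1}\tau\big)^2\Big]\to
 e^{\frac t4\Tr(\sigma\tau)^2}=e^{tm/2-t\|\sigma_{\rm C}\|^2},
\]
where the $s_k'$ belong to the $2\times2$ blocks of $Y'$. That is the
factor found before. Outside a neighborhood of $|q_k|=1$, Weyl's
inequality with $\|\zeta\|/N$ replaced by $o(1)$ still makes the
contribution exponentially small. Hence Eq.~(\ref{laplace}) holds with
an error bounded by $o(1)(1+\|h\|+\|B\|^2/N)^{m^2}$. Averages of
continuous functions of $(h,w)$ with compact support in
$\det\psi_{\rm R}\ne0$ thus converge to those over $\cP$. Since $\cP$
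has mass one, convergence in distribution follows.

\emph{Nonreciprocity.} As an application we consider two antennas and
one frequency, $z=i\eta$. The cross-correlation coefficient
$C_{\rm cross}(0)$ of Ref.~\cite{Dietz2009} is only approximately
independent of $T_1$ and $T_2$. By Eq.~(\ref{S}) the quantity
\begin{equation}
 \nu=\frac{|S_{12}-S_{21}|^2}{\det(1-S^\dagger S)}
 =\frac{|K_{12}-K_{21}|^2}{4\det[(K-K^\dagger)/2i]}
 \label{nu}
\end{equation}
is exactly independent of them. The ratio $\nu/(1+\nu)$ is Mason's
invariant of network theory~\cite{Mason}.

With $g=8\pi^2\xi^2/\gamma$ we define
\begin{equation}
 I(\nu)=\gamma\min_{0\le r<1}\left[\sqrt{\frac{1+\nu}{1-r}}-1
 +\frac{g\,r}{2(1-r)}+\frac{\nu}{2g(1+r)}\right].
 \label{I}
\end{equation}
We claim that there is an absolute constant $C$ such that, for all
positive $\gamma$, $t$, and $\nu_0$,
\begin{equation}
 \big|\ln{\rm Prob}(\nu>\nu_0)+I(\nu_0)\big|\le C\ln\ell,\qquad
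 \ell=2+\gamma+\gamma^{-1}+t+t^{-1}+\nu_0 .
 \label{LD}
\end{equation}
Thus $I$ is the exact exponent both for $\gamma\to\infty$ at fixed $g$
and $\nu_0$, and for $\nu_0\to\infty$ at any fixed $\gamma$ and $\xi$.

We first show that the minimum of $\cA$ at given $\nu$ is
$\gamma+I(\nu)$. By Takagi's factorization, the range of $\psi$ has an
orthonormal basis $u_1,u_2$ with $u_a^Tu_b=\rho_a\delta_{ab}$ and
$0\le\rho_a<1$. The vectors $\re u_1,\re u_2,\im u_1,\im u_2$ are
orthogonal, with squared lengths $(1\pm\rho_a)/2$. We take their
directions as coordinate axes. We put
$r=\rho_1\rho_2=|\det\Sigma|/\det P$ and note that
$(1-\rho_1^2)(1-\rho_2^2)\le(1-r)^2$. From $Ju_a=iu_a$ we get
\begin{equation}
 \|J\|^2-4=\sum_a\frac{4\rho_a^2}{1-\rho_a^2}\ge\frac{8r}{1-r}.
 \label{b1}
\end{equation}
By Eqs.~(\ref{pick}) and~(\ref{nu}), $s=u_1^Tyu_2$ satisfies
$|s|^2=\eta^2\nu$. Its real part involves only $y_{12}$ and $y_{34}$,
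its imaginary part only $y_{14}$ and $y_{23}$. The Cauchy--Schwarz
inequality gives
\begin{equation}
 \frac{\|y\|^2}{4}\ge\frac{(\re s)^2}{1+r}+\frac{(\im s)^2}{1-r}
 \ge\frac{\eta^2\nu}{1+r}.
 \label{b2}
\end{equation}
For the remaining terms of $\cA$ we use
\[
 \begin{pmatrix}c\\w^T\end{pmatrix}\psi_{\rm R}
 =\begin{pmatrix}1&0\\\re K&\im K\end{pmatrix}.
\]
Here
$\det\im K=\det[(K-K^\dagger)/2i]+|K_{12}-K_{21}|^2/4
=\eta^2(1+\nu)\det P$, while $|\det\psi_{\rm R}|\le(1-r)\det P/4$. The
product of the four singular values of the first matrix on the left is
thus at least $4\eta^2(1+\nu)/(1-r)$. The inequality of arithmetic and
geometric means yields
\begin{equation}
 \frac12\|w\|^2+\frac12\|c\|^2\ge\gamma\sqrt{\frac{1+\nu}{1-r}} .
 \label{b3}
\end{equation}
Inserting (\ref{b1})--(\ref{b3}) in Eq.~(\ref{A}) gives
$\cA\ge\gamma+I(\nu)$.

The three bounds can be attained together for any $r$ and $\nu$. We
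choose $\rho_1=\rho_2=\sqrt r$, which fixes $J$, and $s=\eta\sqrt\nu$.
The only nonzero independent elements of $y$ are taken to be
$y_{12}=s(1+\sqrt r)/(1+r)$ and $y_{34}=-s(1-\sqrt r)/(1+r)$. The
antisymmetric part of $(y-\eta)J$ is then
\[
 \begin{pmatrix}0&F\\-F^T&0\end{pmatrix},\qquad
 F=\frac1{\sqrt{1-r}}\begin{pmatrix}-\eta&s\\-s&-\eta\end{pmatrix}.
\]
With $\omega=\eta\sqrt{(1+\nu)/(1-r)}$ we set
$w^T=\sqrt{2\omega}\,(1_2,0)$ and $c=\sqrt{2/\omega}\,(0,F)$. Then
$x=\eta J+wc-yJ$ is symmetric. With $u=(u_1,u_2)$, the matrix
$\psi=u(cu)^{-1}$ solves $(h-i\eta)\psi=w$ and reproduces $c$ and $J$.
Equality holds in (\ref{b1})--(\ref{b3}).

Next we bound the prefactor in Eq.~(\ref{P}). From here on $C$ denotes
absolute constants. Let $D_0$ be the integral~(\ref{D}) without the
quaternion determinant. As $\zeta=i\eta\Lambda$, its integrand is
positive, with maximum $e^\gamma$ at $\sigma=\Lambda$. Restriction to a
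ball of radius $1/\ell$ about that point shows that
$\ell^{-C}e^\gamma\le D_0\le e^\gamma$. Since the quaternion determinant
is a polynomial, this also bounds $D$ from above.

For a lower bound on $D$ we return to finite $N$. The Schur complement
${\mathcal M}=h-z-B^\dagger(H'-z)^{-1}B$ obeys
$({\mathcal M}-{\mathcal M}^\dagger)/2i\le-\eta$, so that
$\Delta(H)\ge\eta^{16}\Delta(H')$. The calculation that led to
Eq.~(\ref{laplace}) turns this into $D\ge\eta^{16}D_0$. All four terms
of $\cA$ are nonnegative, and $x$ is given by Eq.~(\ref{x}) with
$\cZ=\eta J$. Hence the norms of $w$, $c$, $y$, $J$, and $x$ are at most
$[\ell(1+\cA)]^C$, and
\begin{equation}
 [\ell(1+\cA)]^{-C}\le\cP\,e^{\cA-\gamma}\le[\ell(1+\cA)]^{C}.
 \label{pref}
\end{equation}

The set $\cA\le a$ has volume at most $[\ell(1+a)]^C$. The function $I$
is increasing, and $I(\nu_0)\le\ell^C$. Summing~(\ref{pref}) over unit
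shells of $\cA\ge\gamma+I(\nu_0)$ proves the upper bound on the
probability in Eq.~(\ref{LD}).

For the lower bound we take the configuration constructed above, with
$r$ optimal for $\nu_0$ and with $\nu=\nu_0+\ell^{-C}$. As
$1/(1-r)$ is bounded by a power of $\ell$, it has
$\cA\le\gamma+I(\nu_0)+1$ if $C$ is large enough. By Eq.~(\ref{cJ}) the
matrix $\psi_{\rm R}^{-1}$ has the block rows $c$ and $cJ$, so its norm
is bounded by a power of $\ell$. The same then holds for the gradients
of $\cA$ and $\nu$ with respect to $(h,w)$ in a ball of radius
$\ell^{-C}$. After enlarging the exponent of that radius, we have
$\nu>\nu_0$ and $\cA\le\gamma+I(\nu_0)+2$ throughout the ball.
Integrating~(\ref{pref}) over it completes the proof of Eq.~(\ref{LD}).

The bracket in Eq.~(\ref{I}) is strictly convex in $r$. Its derivative
at $r=0$ is $(\sqrt{1+\nu}+g-\nu/g)/2$. Therefore
\begin{equation}
 I(\nu)=\gamma\Big[\sqrt{1+\nu}-1+\frac{\nu}{2g}\Big]
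 \quad\text{for}\quad
 \nu\le\nu_c=\frac g2\Big(3g+\sqrt{4+5g^2}\Big).
 \label{nuc}
\end{equation}
The derivative has a simple zero at $\nu_c$. Beyond that point the
optimal $r$ rises linearly from zero, and $I''$ jumps.

The variable $r=|\det\Psi^T\Psi|/\det\Psi^\dagger\Psi$ is a two-wave
analog of the phase rigidity~\cite{rigidity}; it equals one for purely
standing waves. The upper bound above also applies with $r$ restricted
to any set. For $\gamma\to\infty$ at fixed $g$, realizations with
$\nu>\nu_0$ therefore have $r$ concentrated at the optimal value.
Nonreciprocity beyond $\nu_c$ is produced by fields that are in part
standing waves.

For small $\nu$ we have $I\simeq\gamma(1+g)\nu/2g$. This is the exponent
for Gaussian amplitudes of variance $1/\gamma$ with
$C_{\rm cross}(0)=1/(1+g)$, the Lorentzian familiar from weak
localization~\cite{Pluhar}. For large $\nu$ the optimal $r$ tends to
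one, and Eq.~(\ref{LD}) gives
\begin{equation}
 \lim_{\nu_0\to\infty}\frac{\ln{\rm Prob}(\nu>\nu_0)}{\nu_0}
 =-\frac{\tau_{\rm abs}^2}{32\pi^2\xi^2}.
 \label{tail}
\end{equation}
This holds for all couplings and any overlap of the resonances. The
slope is smaller than the one at small $\nu$ by the factor $2(1+g)$.

\emph{Summary.} We have extended the random-matrix theory of scattering
with partial \T\ violation from two-point functions and single matrix
elements to the joint distribution of all amplitudes at any number of
frequencies. (i) That distribution is given by
Eqs.~(\ref{K})--(\ref{N}) and~(\ref{density}) for arbitrary couplings
and any nonzero absorption. It also holds for fixed perturbations whose
largest singular value is $o(N)$. (ii) The nonreciprocity $\nu$ has the
coupling-independent exponent~(\ref{I}), with a second-order transition
at $\nu_c$ and the tail~(\ref{tail}). The dimension of our integrals
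grows with $nM$, so the formulas of Refs.~\cite{Dietz2009,SSF,Gluth}
remain the practical choice for the marginals they describe. The new
predictions have not yet been compared with data.

\end{document}
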